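# Signed Mahonians on All Parabolic Quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacMahon's formula for the major index holds on the rearrangements of any multiset. Its signed analogue was found by Gessel and Simion for permutations, and by Caselli when the largest letter is repeated. We determine it for every multiset, equivalently for every parabolic quotient of $S_n$, refined either by the descent number or by the last letter. The answer is a hook-content expansion in Macdonald polynomials with parameters $(q^2,-1)$. We also classify the multisets for which it is a product of cyclotomic polynomials.

## 1. Introduction

### 1.1 Outline

Gessel and Simion [W, Cor. 2] factored the polynomial $\sum_{\pi\in S_n}\operatorname{sign}(\pi)q^{\operatorname{maj}\pi}$. Adin, Gessel and Roichman [AGR] refined this by the last digit, and extended it to roots of unity and to type $B$.

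Later work took two directions. One concerns whole groups. It includes [B, ELL] and the recent cyclotomic factorizations of Han [H] and Zeng [Z], which also record descents. The other concerns parabolic quotients with one nontrivial block. These were treated by Caselli [C], by Eu, Fu, Hsu, Liao and Sun [EFHLS], and, for colored permutations, by Eu, Fu and Lo [EFL]. We know of no earlier formula for quotients with two or more nontrivial blocks.

This paper treats all parabolic quotients of $S_n$. Section 2 derives two recurrences, and Section 3 solves them. Section 4 deals with roots of unity, and Section 5 with words in two letters. The product formulas are classified in Section 6. Section 7 transfers the results to signed and colored words.

### 1.2 Background

Write $[r]=\{1,\dots,r\}$, $(u;q)_n=\prod_{i=0}^{n-1}(1-uq^i)$, $(q)_n=(q;q)_n$ and $[n]_q=(1-q^n)/(1-q)$. Throughout, $\varepsilon=\pm1$.

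Let $\mu=(\mu_1,\dots,\mu_r)\in\mathbb N^r$ have sum $|\mu|=n$, and let $W(\mu)$ be the set of words with $\mu_j$ copies of each letter $j$. Inversions and descents of a word are defined by strict inequalities. Standardization identifies $W(\mu)$ with the parabolic quotient of $S_n$ by $S_{\mu_1}\times\dots\times S_{\mu_r}$, preserving inversions and descents. Put
$$G_\mu(x,q)=\sum_{w\in W(\mu)}x^{\operatorname{inv}w}q^{\operatorname{maj}w},$$
and let $G^{(j)}_\mu(x,q)$ be the same sum over the words ending in $j$.

**Theorem 1.1** (MacMahon [M]). $G_\mu(1,q)=(q)_n\big/\prod_j(q)_{\mu_j}$.

**Theorem 1.2** [AGR]. $G^{(j)}_{(1^n)}(\varepsilon,q)=(\varepsilon^{n-1}q)^{n-j}\prod_{i=1}^{n-1}[i]_{\varepsilon^{i-1}q}$.

Summing over $j$ gives the Gessel–Simion formula. Caselli [C] extended both results to $\mu=(1^{n-c},c)$.

We use Macdonald polynomials in $z_1,\dots,z_r$, in the conventions of [Ma], with the parameters $(\mathsf q,\mathsf t)$ specialized to $(q^2,\varepsilon)$. Let $s_i$ interchange $z_i$ and $z_{i+1}$, and set
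$$T_i=1+\frac{z_i-\varepsilon z_{i+1}}{z_i-z_{i+1}}(s_i-1),\qquad (\tau F)(z)=F(q^2z_r,z_1,\dots,z_{r-1}),$$
$$Y_i=\varepsilon^{i-1}T_i\cdots T_{r-1}\,\tau\,T_1^{-1}\cdots T_{i-1}^{-1},\qquad \Psi=z_rT_{r-1}^{-1}\cdots T_1^{-1}.$$
The Demazure–Lusztig operator of [Ma] is our $\varepsilon T_i$.

For $\eta\in\mathbb N^r$, let $\eta^+$ be its decreasing rearrangement, and let $\eta^*=(\eta_2,\dots,\eta_r,\eta_1+1)$. Define
$$l'(i)=\#\{k<i:\eta_k\ge\eta_i\}+\#\{k>i:\eta_k>\eta_i\},\qquad \bar\eta_i=q^{2\eta_i}\varepsilon^{l'(i)},$$
$$l(i,j)=\#\{k<i:j\le\eta_k+1\le\eta_i\}+\#\{k>i:j\le\eta_k\le\eta_i\},$$
and $b(\eta)=\sum_i(i-1)\eta_i^+$. The hook and content products are
$$d'_\eta=\prod_{i=1}^r\prod_{j=1}^{\eta_i}\bigl(1-\varepsilon^{l(i,j)}q^{2(\eta_i-j+1)}\bigr),\qquad \langle u\rangle_\eta=\prod_{i=1}^r(\varepsilon^{i-1}u;q^2)_{\eta_i^+}.$$

**Theorem 1.3** (Cherednik, Macdonald, Knop, Sahi, Baker–Forrester; see [Ma, §§2–3]). The nonsymmetric Macdonald polynomials $E_\eta$ are homogeneous of degree $|\eta|$ and form a basis of $\mathbb Q(q)[z_1,\dots,z_r]$. Moreover:

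1. $Y_iE_\eta=\bar\eta_iE_\eta$.
2. $\Psi E_\eta=\varepsilon^{l'(1)}E_{\eta^*}$ and $d'_{\eta^*}=(1-\varepsilon^{r-1}q^2\bar\eta_1)\,d'_\eta$.
3. The monic symmetric Macdonald polynomials are $P_\lambda=d'_\lambda\sum_{\eta^+=\lambda}E_\eta/d'_\eta$. They form a basis of the symmetric polynomials.

These facts are stated in [Ma] for generic parameters. They survive our specialization, because the recursion that generates the $E_\eta$ divides only by $\mathsf t$ and by factors $1-\mathsf q^i\mathsf t^j$ with $i\ne0$.

### 1.3 Main Results

Define $g_{\mu,N}$ by
$$\frac{\sum_{w\in W(\mu)}\varepsilon^{\operatorname{inv}w}\,t^{\operatorname{des}w}q^{\operatorname{maj}w}}{(t;q)_{n+1}}=\sum_{N\ge0}g_{\mu,N}\,t^N,\qquad g_{\mu,\infty}=\frac{G_\mu(\varepsilon,q)}{(q)_n}.$$
Put $a=q^{N+1}$, with $a=0$ for $N=\infty$.

Let $S=\{i_1<\dots<i_k\}$ be the set of letters of odd multiplicity, and write $\mu=2\nu+\mathbf 1_S$. Set $U_S=U_1U_2\cdots U_k$, where $U_l=T_{i_l-1}^{-1}\cdots T_{l+1}^{-1}T_l^{-1}$. This product is empty if $i_l=l$.

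**Theorem 1.4.** For every $\mu$, every $0\le N\le\infty$ and $\varepsilon=\pm1$,
$$g_{\mu,N}=\sum_{|\eta|=|\nu|}\varepsilon^{b(\eta)}\frac{\langle a\rangle_\eta\langle aq\rangle_\eta}{\langle q\rangle_\eta\,d'_\eta}\ \prod_{i=1}^k\frac{1-a\bar\eta_i}{1-q\bar\eta_i}\cdot[z^\nu]\,U_SE_\eta .$$

For permutations $\nu=0$, so the sum has one term. At $N=\infty$ and $\varepsilon=-1$, that term is the Gessel–Simion formula. When all multiplicities have the same parity, the sum is a coefficient of a Kaneko–Macdonald hypergeometric series (Corollary 3.1).

The next result reduces the last-letter refinement to Theorem 1.4. Together they extend Theorem 1.2 to all multisets.

**Theorem 1.5.** If $\mu_j\ge1$ and $p=\mu_{j+1}+\dots+\mu_r$, then
$$G_\mu^{(j)}(\varepsilon,q)=\varepsilon^{p(n-p)}q^p\,G_{(\mu_{j+1},\dots,\mu_r,\mu_1,\dots,\mu_{j-1},\mu_j-1)}(\varepsilon,q).$$

One would like to replace the sum in Theorem 1.4 by a product. We determine exactly when this is possible.

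**Theorem 1.6.** Let $\mu$ have positive parts. All zeros of $G_\mu(-1,q)$ lie on the unit circle if and only if $\mu=(1^i,c,1^j)$ with $c$ odd or $j$ even. In that case $G_\mu(-1,q)$ is, up to sign, a product of cyclotomic polynomials.

## 2. Recurrence Formulas

We use MacMahon's method of compatible sequences. An integer sequence $f_1\ge\dots\ge f_n\ge0$ is *compatible* with $w$ if $f_i>f_{i+1}$ whenever $w_i>w_{i+1}$. Call $f_i$ the *level* of $w_i$. Summing over the compatible $f$ gives
$$\sum_{N\ge0}t^N\sum_{f_1\le N}q^{|f|}=\frac{t^{\operatorname{des}w}q^{\operatorname{maj}w}}{(t;q)_{n+1}},\qquad \sum_fq^{|f|}=\frac{q^{\operatorname{maj}w}}{(q)_n},\qquad\sum_{f_n=0}q^{|f|}=\frac{q^{\operatorname{maj}w}}{(q)_{n-1}}.\tag{1}$$
A compatible pair $(w,f)$ amounts to one weakly increasing word for each level.

Let $y_1,\dots,y_r$ satisfy $y_jy_i=\varepsilon y_iy_j$ for $i\ne j$. The squares $z_j=y_j^2$ are central. For $w\in W(\mu)$ we have $y_{w_1}\cdots y_{w_n}=\varepsilon^{\operatorname{inv}w}y^\mu$, where $y^\mu=y_1^{\mu_1}\cdots y_r^{\mu_r}$. Put $H(x)=(1-xy_1)^{-1}\cdots(1-xy_r)^{-1}$. By (1),
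$$\Phi:=H(q^N)\cdots H(q)H(1)=\sum_\mu g_{\mu,N}\,y^\mu=\sum_{S\subseteq[r]}F_S(z)\,y_S,$$
where $y_S=y^{\mathbf 1_S}$ and $F_S=\sum_\nu g_{2\nu+\mathbf 1_S,N}\,z^\nu$. For $N=\infty$ the product converges $q$-adically.

For $\varepsilon=-1$, the following lemma is a generating function form of the relations of Ellis and Khovanov [EK] among odd complete symmetric functions.

**Lemma 2.1 (Exchange).** If $S$ contains both or neither of $i$ and $i+1$, then $F_S$ is symmetric in $z_i,z_{i+1}$, so $T_iF_S=F_S$. If $i\notin S$ and $i+1\in S$, then $T_iF_S=F_{s_iS}$.

**Proof.** Put $u=y_i+y_{i+1}$ and $v=y_iy_{i+1}$. The two variables enter $H(x)$ only through the factor $(1-xu+\varepsilon x^2v)^{-1}$. We have
$$u^2=z_i+z_{i+1}+(1+\varepsilon)v,\qquad v^2=\varepsilon z_iz_{i+1},\qquad vu=\varepsilon uv,$$
and $u,v$ commute up to sign with the other $y_j$. Hence $\Phi$ is a combination of the elements $y_A\,e\,y_B$ with $A\subseteq[i-1]$, $B\subseteq[r]\setminus[i+1]$ and $e\in\{1,v,u,uv\}$. The coefficients are series in $z$, symmetric in $z_i,z_{i+1}$.

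Since $uv=z_iy_{i+1}+\varepsilon z_{i+1}y_i$, the first claim follows. In the second case we get $F_S=F'+z_iF''$ and $F_{s_iS}=F'+\varepsilon z_{i+1}F''$, with $F',F''$ symmetric in $z_i,z_{i+1}$. Now use $T_i(1)=1$ and $T_i(z_i)=\varepsilon z_{i+1}$. ∎

**Lemma 2.2 (Rotation).** Let $S\subseteq[r-1]$ and $S^+=\{i+1:i\in S\}$. Then
$$F_S-z_rF_{S\cup\{r\}}=\tau F_{S^+}-aq\,z_r\,\tau F_{\{1\}\cup S^+},\tag{2}$$
$$F_{S\cup\{r\}}-F_S=\varepsilon^{|S|}\,\tau\bigl(qF_{\{1\}\cup S^+}-aF_{S^+}\bigr).\tag{3}$$

**Proof.** Because $\varepsilon^2=1$, the sequence $(qy_r,y_1,\dots,y_{r-1})$ satisfies the same relations as $(y_1,\dots,y_r)$. Substituting it in $\Phi$ gives
$$\Phi'=\sum_{S\subseteq[r-1]}\bigl(\tau F_{S^+}\cdot y_S+q\,\tau F_{\{1\}\cup S^+}\cdot y_ry_S\bigr).$$
Regrouping the factors of the product shows that $\Phi\,(1-y_r)=(1-ay_r)\,\Phi'$. Compare the coefficients of $y_S$ and of $y_Sy_r$. ∎

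For $N=\infty$ write $g_\mu=g_{\mu,\infty}$. The lemma then says
$$g_{(\mu',c)}=g_{(\mu',c-1)}+\varepsilon^{c|\mu'|}q^c\,g_{(c,\mu')}\qquad(c\ge1).\tag{4}$$

**Proof of Theorem 1.5.** We use the familiar cyclic shift of the alphabet. Call the letters above $j$ *high*, and reorder the alphabet as $j+1<\dots<r<1<\dots<j$. Let $w$ end in $j$.

A maximal run of high letters loses the descent at its end. It gains a descent just before its start, unless it begins the word. So maj drops by $p$. Each of the $p(n-p)$ pairs of a high and a non-high letter changes inv by $\pm1$. The last letter is now the largest, so deleting it affects neither statistic. ∎

## 3. A Hook-Content Generating Function

The two lemmas resemble the quantum Knizhnik–Zamolodchikov system, for which Kasatani and Takeyama [KT] built solutions from the $E_\eta$. Our cyclic relations mix different degrees, so we expand in the whole basis.

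**Proof of Theorem 1.4.** All operators below are applied degree by degree. Write $F_k=F_{[k]}$. By Lemma 2.1, $F_S=U_SF_k$ when $|S|=k$. It therefore suffices to find $F_k$.

*Step 1: from $F_k$ to $F_{k+1}$.* For $0\le k<r$, Lemma 2.1 gives
$$F_{[k]\cup\{r\}}=T_{r-1}^{-1}\cdots T_{k+1}^{-1}F_{k+1},\qquad F_{[k]^+}=T_1^{-1}\cdots T_k^{-1}F_k.$$
It also shows that $T_1,\dots,T_k$ fix $F_{k+1}$ and that $T_{k+1},\dots,T_{r-1}$ fix $F_k$. Take $S=[k]$ in (3) and apply $T_{k+1}\cdots T_{r-1}$. The result is $F_{k+1}-F_k=Y_{k+1}(qF_{k+1}-aF_k)$, that is,
$$(1-qY_{k+1})F_{k+1}=(1-aY_{k+1})F_k.\tag{5}$$
Since $1-q\bar\eta_i\ne0$, the coefficient of $E_\eta$ in $F_k$ is its coefficient in $F_0$ times $\prod_{i\le k}(1-a\bar\eta_i)/(1-q\bar\eta_i)$.

*Step 2: the series $F_0$.* Take $S=\emptyset$ in (2). We have $\tau F_0=\varepsilon^{r-1}Y_rF_0$, $z_rF_{\{r\}}=\Psi F_1$ and $z_r\tau=\Psi Y_1$. Hence
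$$(1-\varepsilon^{r-1}Y_r)F_0=\Psi(1-aqY_1)F_1.\tag{6}$$
As $F_0$ is symmetric, Theorem 1.3(3) lets us write $F_0=\sum_\eta c_{\eta^+}E_\eta/d'_\eta$, with $c_0=1$.

Compare the coefficients of $E_{\eta^*}$ in (6). The eigenvalue of $Y_r$ on $E_{\eta^*}$ is $q^2\bar\eta_1$, so Theorem 1.3(2) and Step 1 give
$$c_{(\eta^*)^+}=\varepsilon^{l'(1)}\,\frac{(1-a\bar\eta_1)(1-aq\bar\eta_1)}{1-q\bar\eta_1}\;c_{\eta^+}.$$
The partition $(\eta^*)^+$ arises from $\eta^+$ by adding the cell $(i,j)=(l'(1)+1,\eta_1+1)$, and $\bar\eta_1=\varepsilon^{i-1}q^{2j-2}$. Every nonzero partition arises in this way. By induction,
$$c_\lambda=\varepsilon^{b(\lambda)}\langle a\rangle_\lambda\langle aq\rangle_\lambda/\langle q\rangle_\lambda .$$
Extracting the coefficient of $z^\nu$ in $U_SF_k$ finishes the proof. ∎

At our parameters, the hypergeometric series of Kaneko and Macdonald [K] is
$${}_2\Phi_1(\alpha,\beta;\gamma;z)=\sum_\lambda\varepsilon^{b(\lambda)}\frac{\langle\alpha\rangle_\lambda\langle\beta\rangle_\lambda}{\langle\gamma\rangle_\lambda\,d'_\lambda}\,P_\lambda(z).$$

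**Corollary 3.1.**
$$\sum_\nu g_{2\nu,N}\,z^\nu={}_2\Phi_1(a,aq;q;z),$$
$$\sum_\nu g_{2\nu+(1^r),N}\,z^\nu=\prod_{i=0}^{r-1}\frac{1-\varepsilon^ia}{1-\varepsilon^iq}\cdot{}_2\Phi_1(aq,aq^2;q^3;z).$$

**Proof.** Take $k=0$ and $k=r$. In the second case use
$$\langle u\rangle_\eta\prod_{i=1}^r(1-u\bar\eta_i)=\langle uq^2\rangle_\eta\prod_{i=0}^{r-1}(1-\varepsilon^iu).\qquad∎$$

**Example 3.2.** Let $\varepsilon=-1$ and $r=2$. Then $P_{(2)}=(z_1+z_2)^2$ and $P_{(1,1)}=z_1z_2$, so
$$G_{(2,2)}(-1,q)=(q)_4\left(\frac2{(q)_4}-\frac1{(1-q^2)(1-q^4)}\right)=1+q+q^3-q^4.$$
The words $1122,1212,1221,2112,2121,2211$ indeed contribute $1,-q^2,q^3,q,-q^4,q^2$.

The constant term of the second identity in Corollary 3.1 gives the signed Euler–Mahonian distribution on $S_r$. This is due to Wachs [W] for even $r$ and to Han [H] in general. The one-row terms give Caselli's product formula, for which he asked for an algebraic explanation.

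**Corollary 3.3** (cf. [C, EFHLS]). Let $c$ be odd and $r=i+j+1$. Then
$$g_{(1^i,c,1^j)}=\frac1{(q)_c\prod_{l=1}^{r-1}(1-\varepsilon^lq)},\qquad g_{(1^{r-1},c-1)}=(1-\varepsilon^{r-1}q^c)\,g_{(1^{r-1},c)}.$$

**Proof.** A pure power $z_{i+1}^d$ occurs in $P_\lambda$ only for $\lambda=(d)$, and then with coefficient 1. This gives the first formula. The second follows from it and (4). ∎

**Remark 3.4.** The hypothesis $\varepsilon^2=1$ is needed for a formula in symmetric polynomials. Indeed $G_{(1,3)}(x,q)-G_{(3,1)}(x,q)=(x-x^3)(q-q^3)$.

## 4. Other Roots of Unity

At other roots of unity we obtain a reduction formula rather than a full evaluation. For $\mu=(1^n)$, its first part yields the factorization in [AGR, §4].

**Theorem 4.1.** Let $\zeta$ be a primitive $m$th root of unity. Suppose that $\mu_{i+1}=\dots=\mu_{i+m}=1$, and let $\mu^-$ be obtained by replacing these parts with zeros. Then
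$$G_\mu(\zeta,q)=\frac{(q)_n}{(q)_{n-m}(1-q^m)}\,G_{\mu^-}(\zeta,q).$$
If $\mu^-_j\ge1$, then also
$$G^{(j)}_\mu(\zeta,q)=\frac{q^{m\delta}\,(q)_{n-1}}{(q)_{n-m-1}(1-q^m)}\,G^{(j)}_{\mu^-}(\zeta,q),$$
where $\delta=1$ if $j\le i$ and $\delta=0$ otherwise.

**Proof.** Sum $\zeta^{\operatorname{inv}w}q^{|f|}$ over compatible pairs. Fix the multiset of levels of the $m$ distinguished letters, and the levels of all other letters. Since the distinguished letters are consecutive, only the inversions among them still vary. They contribute a Gaussian multinomial coefficient with top entry $m$. At $\zeta$ it vanishes unless all $m$ letters share one level.

In that case they form an increasing factor of $w$, and they take part in a multiple of $m$ inversions. Summing over their common level gives $1/(1-q^m)$. The first formula follows from (1).

For the second formula, restrict to $f_n=0$ and $w_n=j$. This says that $j$ is the largest letter at level 0. The same argument applies, except that the common level must be positive when $j\le i$. ∎

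Thus the independence of the last digit in Theorem 1.2 is a case of a general periodicity.

**Corollary 4.2.** For $1\le j\le n-m$, we have $G^{(j)}_{(1^n)}(\zeta,q)=q^m\,G^{(j+m)}_{(1^n)}(\zeta,q)$.

**Proof.** Remove the letters $j+1,\dots,j+m$ on the left, and $j,\dots,j+m-1$ on the right. ∎

## 5. Words in Two Letters

In this section and the next, $\varepsilon=-1$, $N=\infty$ and $G_\mu=G_\mu(-1,q)$. Put $K_n=\sum_{|\mu|=n}G_\mu y^\mu$ and $e_j=\sum_{|S|=j}y_S$.

The series $\Phi H(1)^{-1}$ is $\Phi$ with each $y_j$ replaced by $qy_j$. Also $H(1)^{-1}=1-e_1-e_2+e_3+\cdots$. Hence, for any $r$,
$$K_n=K_{n-1}e_1+(1-q^{n-1})K_{n-2}e_2-(1-q^{n-1})(1-q^{n-2})K_{n-3}e_3-\cdots,\tag{7}$$
where the term with $e_j$ has $j-1$ factors of the form $1-q^i$. For maximal parabolic quotients this leads to a single sum.

**Theorem 5.1.** Let $\alpha+\beta=2m+\delta$ with $\delta\in\{0,1\}$. Then
$$G_{(\alpha,\beta)}=\sum_l\frac{(-1)^{\delta\alpha l}\,q^{\binom l2+\delta l}\,(q^2;q^2)_m}{(-q;-q)_l\,(q^2;q^2)_{\lfloor(\alpha-l)/2\rfloor}\,(q^2;q^2)_{\lfloor(\beta-l)/2\rfloor}}.$$
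The sum is over $0\le l\le\min(\alpha,\beta)$, restricted to $l\equiv\alpha\pmod 2$ if $\delta=0$.

**Proof.** For $r=2$ we have $e_1e_2=-e_2e_1$, $e_1^2=z_1+z_2$ and $e_2^2=-z_1z_2$. Write
$$\sum_m\frac{K_{2m}u^m}{(q^2;q^2)_m}=A(u),\qquad\sum_m\frac{K_{2m+1}u^m}{(q^2;q^2)_m}=B(u)\,e_1,$$
where $A,B$ involve only the commuting elements $z_1,z_2,e_2$. Then (7) reads
$$(1+ue_2)B(u)=A(u),\qquad(1-ue_2)A(u)-u(z_1+z_2)B(u)=(1-que_2)A(q^2u).$$
So $(1-uz_1)(1-uz_2)A(u)=(1+ue_2)(1-que_2)A(q^2u)$, and
$$A(u)=\frac{(-ue_2;-q)_\infty}{(uz_1;q^2)_\infty(uz_2;q^2)_\infty},\qquad B(u)=\frac{(que_2;-q)_\infty}{(uz_1;q^2)_\infty(uz_2;q^2)_\infty}.$$
Expand by Euler's two identities, using $e_2^l=(-1)^{\binom l2}y_1^ly_2^l$. ∎

## 6. Classification of the Product Formulas

A real polynomial with all zeros on the unit circle is palindromic up to sign. We test this property on the extreme coefficients of $G_\mu$ and on its expansion at $q=1$.

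Zero parts are discarded throughout. Put
$$\sigma_j=(-1)^{\mu_1+\dots+\mu_{j-1}},\qquad r_i=\#\{j:\mu_j\ge i\},\qquad D=\sum_{i<j}\mu_i\mu_j,$$
and let $\rho_i\in\{0,1\}$ be the parity of $r_i$.

### 6.1 The Extreme Coefficients

By Theorem 1.1, maj has maximum $D$ on $W(\mu)$, attained by exactly one word. Let $R_i$ list the letters of multiplicity at least $i$ in decreasing order. The word $\cdots R_2R_1$ has major index $\binom n2-\sum_j\binom{\mu_j}2=D$, so it is that word. If $\kappa_\mu$ is its sign, then
$$\tilde g_\mu=\kappa_\mu\,q^DG_\mu(-1,q^{-1})/(q)_n$$
has constant term 1.

Let $\alpha_i$ and $\tilde\alpha_i$ be the coefficients of $q^i$ in $g_\mu$ and $\tilde g_\mu$. Let $\Sigma_i$ be the $i$th elementary symmetric function of $\sigma_1,\dots,\sigma_r$. For $\mu_j\ge2$ put
$$\beta_j=(-1)^{\#\{i<j:\ \mu_i=\mu_j\}+\#\{i>j:\ \mu_i=\mu_j-1\}},$$
and let $B=\sum_{\mu_j\ge2}\beta_j$ and $B_2=\sum_{\mu_j=2}\beta_j$.

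**Lemma 6.1.**
$$\alpha_1=\Sigma_1,\qquad\alpha_2=\Sigma_1-\Sigma_2+r_2,\qquad\alpha_3=\Sigma_1-\Sigma_3+r_2(1+\Sigma_1)-\sum_{\mu_j=2}\sigma_j,$$
$$\tilde\alpha_1=\rho_1,\qquad\tilde\alpha_2=\lceil r/2\rceil+B,\qquad\tilde\alpha_3=\rho_1\tilde\alpha_2+\rho_2+(-1)^rB_2 .$$

**Proof.** Recurrence (4) determines the $\alpha_i$, by induction on $i$ and then on $n$. So it suffices to check that the claimed values satisfy it. From $(\mu',c-1)$ to $(\mu',c)$, the claimed triple is unchanged if $c\ge4$. For $c=3,2,1$ it increases by
$$(0,0,\sigma_r),\qquad(0,1,1+\Sigma_1'),\qquad\sigma_r\,(1,\ 1-\Sigma_1',\ 1-\Sigma_2'+r_2),$$
where primes refer to $\mu'$. This agrees with (4), because the sign vectors of $(2,\mu')$ and $(1,\mu')$ are $(1,\sigma')$ and $(1,-\sigma')$.

Next replace $q$ by $1/q$ in (4). After normalizing the constant terms we get
$$\tilde g_{(c,\mu')}=\tilde g_{(\mu',c-1)}+\theta q^c\,\tilde g_{(\mu',c)},\qquad\theta=\frac{\kappa_{(\mu',c)}}{\kappa_{(\mu',c-1)}}=(-1)^{r_1+\dots+r_c-c}.$$
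Here the $r_i$ refer to $(\mu',c)$. The sign comes from inserting the largest letter at the head of $R_c$.

Passing from $(c,\mu')$ to $(\mu',c-1)$ preserves the sign $\beta$ of each part that stays at least 2. The moved part has $\beta=(-1)^{r_{c-1}-r_c}$ when $c\ge2$. So from $(\mu',c-1)$ to $(c,\mu')$, the second claimed triple is unchanged if $c\ge4$. For $c=3,2,1$ it increases by
$$\theta\,(0,0,1),\qquad\theta\,(0,1,\rho_1),\qquad\theta\,(1,\ \rho_1,\ \lceil r/2\rceil+B-2B_2).$$
This agrees with the recurrence, because appending a part 1 reverses $\beta_j$ exactly when $\mu_j=2$. ∎

### 6.2 The Expansion at $q=1$

Give $y_S$ the *grade* $|S|$, and let $X^{(k)}$ be the part of $X$ of grade $k$. Let $y_S\wedge y_{S'}$ be $y_Sy_{S'}$ if $S,S'$ are disjoint, and 0 otherwise. The next lemma is an instance of the classical Wick theorem.

**Lemma 6.2.** For $m\ge0$,
$$\Phi^{(2m+1)}=\frac{\Phi^{(1)}\wedge(\Phi^{(2)})^{\wedge m}}{m!\,(\Phi^{(0)})^m},\qquad\Phi^{(2m+2)}=\frac{(\Phi^{(2)})^{\wedge(m+1)}}{(m+1)!\,(\Phi^{(0)})^m}.$$

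**Proof.** It suffices to treat finite $N$. Take anticommuting $\gamma_0,\dots,\gamma_r$ with $\gamma_0^2=-1$ and $\gamma_j^2=z_j$, and map $y_j$ to $\gamma_0\gamma_j$. Then $y_S$ maps to $\gamma_S$ or $\gamma_0\gamma_S$, according as $|S|$ is even or odd.

Each $(1-xy_j)^{-1}$ maps to a scalar multiple of $\gamma_0(x\gamma_j-\gamma_0)$. So conjugation by the image $X=\sum X_S\gamma_S$ of $\Phi$ is an orthogonal map of the span of the $\gamma_l$. Therefore
$$\sum_l\gamma_l^{-2}\,\gamma_lX\otimes\gamma_lX=\sum_l\gamma_l^{-2}\,X\gamma_l\otimes X\gamma_l .$$
For an even set $S=\{i_1<i_2<\cdots\}\subseteq\{0,\dots,r\}$, compare the coefficients of $\gamma_{i_1}\otimes\gamma_{S\setminus\{i_1\}}$. The terms with $l\notin S$ cancel, leaving
$$X_\emptyset X_S=\sum_{t\ge2}(-1)^tX_{\{i_1,i_t\}}X_{S\setminus\{i_1,i_t\}}.$$
This is the Pfaffian recursion, which gives both formulas. ∎

Write $\mu=2\nu+\mathbf 1_S$, $k=|S|$ and $d=|\nu|$. Let $\chi_j=\sigma_j$ for even $\mu_j$, and $\chi_j=0$ for odd $\mu_j$. Put
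$$\Delta=\sum_j\chi_j\nu_j,\qquad L=1+2\Delta,\qquad\Omega=\sum_{i<j}(\chi_i-\chi_j)\nu_i\nu_j .$$

**Lemma 6.3.** Let $q=e^{-h}$. If $k=2m+1$, then
$$(1-q^2)^m(q)_{2d+1}\,g_\mu=\binom d\nu\bigl(1+\Delta h+O(h^2)\bigr).$$
If $k=2m+2$ with $m\ge0$, then
$$(1-q^2)^m(q)_{2d+2}\,g_\mu=(d+1)\binom d\nu h\Bigl(L-\bigl((2d+1)(L-\tfrac12)+2\Omega\bigr)h+O(h^2)\Bigr).$$

**Proof.** *Grades at most 2.* Put $Z=e_1^2=\sum_jz_j$. Define $v=\sum_jv_jy_j$ and $v'=\sum_jv'_jy_j$ by
$$v_j=\sum_l\operatorname{sgn}(j-l)\,z_l,\qquad v_j'=\sum_{l<l'}\bigl(\operatorname{sgn}(j-l')-\operatorname{sgn}(j-l)\bigr)z_lz_{l'}.$$
Direct multiplication gives
$$e_1e_2=e_3+v,\qquad e_2e_1=e_3-v,\qquad e_1v=-ve_1=e_1\wedge v,\qquad ve_2-e_2v=2v'.$$
Split $e_2=C+V$ with $V=e_1v/Z$. Then $e_1$ commutes with $C$ and anticommutes with $V$. Moreover $e_3=e_1C$ and $[C,V]^{(2)}=-2\,e_1\wedge v'/Z$.

Put $C_i=C-(-1)^iV$. Iterating (7) gives, modulo $h^3$,
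$$K_n\equiv e_1^n+\sum_{i=1}^{n-1}(1-q^i)\,C_i\,e_1^{n-2}-h^2\sum_{i=1}^{n-2}i(i+1)\,C\,e_1^{n-2}+h^2\!\!\sum_{3\le i+2\le j<n}\!\!ij\,C_iC_j\,e_1^{n-4}.$$
The grade 2 part of $C_iC_j$ is $\frac12[C_i,C_j]$. It equals $(-1)^i[C,V]$ for $j-i$ odd, and 0 otherwise. For $n=2d+2$, the sum of $(-1)^iij$ over the pairs with $j-i$ odd is $\sum_{l=1}^d3l(l-1)=(d+1)d(d-1)$. Evaluating the other power sums, we find
$$K_{2d}^{(0)}=Z^d+O(h^2),\qquad K_{2d+1}^{(1)}=Z^de_1+hd\,Z^{d-1}v+O(h^2),\tag{8}$$
$$\frac{K^{(2)}_{2d+2}}{(d+1)h}=\Bigl(1-\tfrac{2d+1}2h\Bigr)Z^de_2+2d\bigl(1-(2d+1)h\bigr)Z^dC-2hd(d-1)Z^{d-2}e_1\wedge v'+O(h^2).\tag{9}$$

*Higher grades.* Replace $z$ by $h^2z$ in all the series $F_S$. Then $\Phi^{(0)}$, $h\Phi^{(1)}$ and $h\Phi^{(2)}$ are power series in $h$ and $z$, and $\Phi^{(0)}$ is a unit. By (8) and (9), modulo $h^2$,
$$h\Phi^{(1)}\equiv c_1e_1+hc_2v,\qquad h\Phi^{(2)}\equiv c_0e_2+e_1\wedge x,\qquad x=c_3v+hc_4v',$$
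with all $c_i$ of grade 0.

We may take $c_0=h\Phi^{(0)}/(1-q^2)$. Indeed, after substituting $C=e_2-V$, the coefficient of $Z^de_2$ in $K_{2d+2}^{(2)}$ is
$$(d+1)(2d+1)h\Bigl(1-\tfrac{4d+1}2h\Bigr)\equiv\frac{(1-q^{2d+1})(1-q^{2d+2})}{1-q^2}\pmod{h^3}.$$
Since $e_2^{\wedge m}=m!\,e_{2m}$ and $e_1\wedge e_{2m}=e_{2m+1}$, Lemma 6.2 gives, modulo $h^2$,
$$h(1-q^2)^m\Phi^{(2m+1)}\equiv c_1e_{2m+1}+hc_2\,v\wedge e_{2m},$$
$$h(1-q^2)^m\Phi^{(2m+2)}\equiv c_0e_{2m+2}-x\wedge e_{2m+1}.$$

The coefficient of $y_S$ in $x\wedge e_{k-1}$ is $\sum_t(-1)^{t-1}x_{i_t}$. Also $\sum_t(-1)^{t-1}\operatorname{sgn}(i_t-l)$ equals $\chi_l$ for odd $k$, and $\chi_l-1$ for even $k$. So the required quantities are the coefficients of $z^\nu$ in $K^{(1)}_{2d+1}$ and $K^{(2)}_{2d+2}$ after the replacements
$$e_1,\ e_2\mapsto1,\qquad v,\ ZC\mapsto\sum_l\chi_lz_l,\qquad e_1\wedge v'\mapsto\sum_{l<l'}(\chi_l-\chi_{l'})z_lz_{l'}$$
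in (8) and (9). These coefficients are the stated expressions. ∎

### 6.3 Proof of Theorem 1.6

By Theorem 4.1, inserting two adjacent parts 1 divides $g_\mu$ by $1-q^2$. Together with Corollary 3.3, this shows that the listed $\mu$ give cyclotomic products.

Conversely, suppose that all zeros of $G_\mu$ lie on the unit circle. Then $g_\mu=\tilde g_\mu$, and $g_\mu>0$ on $[0,1)$. After prefixing two parts 1, we may assume $k\ge1$. Put $\Pi=\sum_{i<j}\nu_i\nu_j$. Let $d_+,d_0,d_-$ be the sums of the $\nu_j$ with $\chi_j=1,0,-1$.

If $f(e^{-h})=Ah^l(1-ch+\cdots)$ with $A\ne0$, call $c$ the *center* of $f$. Centers add under multiplication. The center of $1-q^i$ is $i/2$, and that of $G_\mu$ is $D/2$. Hence $g_\mu$ has center
$$-\tfrac14\sum_j\mu_j(\mu_j+1)=2\Pi-d^2-\tfrac d2-d_0-\tfrac k2.\tag{10}$$

*Case 1: $k$ is odd.* Comparing (10) with Lemma 6.3 gives $\Pi+d_+=0$. So at most one part exceeds 1. If that part is even, it is preceded by an odd number of 1's, and hence followed by an even number.

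*Case 2: $k$ is even.* The integer $L$ is odd, and positivity of $g_\mu$ forces $L\ge1$. Comparing (10) with Lemma 6.3 gives
$$\Omega=L\Pi+d_--\Delta d_0.\tag{11}$$
On the other hand, the definition of $\Omega$ gives
$$\Omega\le2d_+d_-+d_+d_0+d_0d_-,\tag{12}$$
with equality only if $\chi$ weakly decreases along the parts exceeding 1. Together these imply
$$L\Pi+d_-\le2d_+(d_-+d_0)\le2\Pi.$$

If $L\ge3$, then $\Pi=d_-=0$, and $\mu$ has the required form. If $d_+=d_-=0$, then (11) gives $\Pi=0$, with the same conclusion. It remains to exclude $d_+=d_->0$.

For this we use Lemma 6.1. The equality $\alpha_1=\tilde\alpha_1$ says that $\Sigma_1=\rho_1$. It follows that $\Sigma_2=-\lfloor r/2\rfloor$ and $\Sigma_3=-\rho_1\lfloor r/2\rfloor$. Then $\alpha_2=\tilde\alpha_2$ says that every $\beta_j$ equals 1. In particular,
$$\text{successive parts 2 are separated by an odd number of parts 1.}\tag{13}$$
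Finally, $\alpha_3=\tilde\alpha_3$ says that
$$r_2-\sum_{\mu_j=2}\sigma_j=\rho_2+(-1)^r(r_2-r_3).\tag{14}$$

For odd $r$, (14) forces $r_2\le1$, contradicting $d_+=d_->0$. So $r$ is even. The signs $\sigma_j$ of the odd parts cancel, so $\sum_j\chi_j=\Sigma_1=0$. Now (14) becomes
$$\sum_{\mu_j\ge3}(1+\chi_j)=\rho_2\le1.$$
Thus at most one odd part exceeds 1, and every part with $\chi_j=1$ equals 2. There are equally many parts with $\chi_j=-1$, and $d_-=d_+$, so these also equal 2.

Consequently $\Pi=\binom{2d_+}2+2d_+d_0$, and (11) gives equality in (12). If $d_+\ge2$, the first two parts 2 have the same sign, with only 1's between them. This contradicts (13). So there are exactly two parts 2, with signs $+$ and $-$ in this order. An odd part exceeding 1 would lie between them, and would again contradict (13).

After deleting pairs of adjacent 1's we are left with $\mu=(2,1,2,1)$. Summing Theorem 1.5 over $j$ and iterating gives
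$$G_{(2,1,2,1)}=(1-q^3)(1+q^2)(1-q+2q^2-3q^4+2q^6-q^7+q^8).$$
The last factor is $q^4f(q+q^{-1})$, where $f(x)=x^4-x^3-2x^2+3x-5$. The squared reciprocals of the roots of $f$ have sum $\frac9{25}-\frac45<0$. So $f$ has a nonreal root, and $G_{(2,1,2,1)}$ has a zero off the unit circle. This contradiction completes the proof. ∎

## 7. Signed and Colored Words

Let $W_c(\mu)$ consist of the words of $W(\mu)$ with a color in $\{0,\dots,c-1\}$ attached to each position. Order the colored letters first by decreasing color and then by increasing value. Following [AR], put $\operatorname{fmaj}w=c\operatorname{maj}w+\operatorname{col}w$, where $\operatorname{col}w$ is the sum of the colors. Let $|w|$ be the underlying uncolored word.

**Proposition 7.1.** If $\omega^c=1$, then
$$\sum_{w\in W_c(\mu)}\varepsilon^{\operatorname{inv}|w|}\,\omega^{\operatorname{col}w}q^{\operatorname{fmaj}w}=(q^c;q^c)_n\cdot g_{\mu,\infty}\big|_{q\to\omega q}.$$

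**Proof.** The usual argument for colored permutations applies. A sequence $f$ is compatible with $w$ exactly when the sequence with entries $cf_i+(\text{color of }w_i)$ is compatible with $|w|$. This is a bijection between compatible pairs, so (1) gives the case $\omega=1$. Now replace $q$ by $\omega q$. ∎

Theorem 1.4 evaluates the right-hand side for every $\mu$. The case $c=2$, $\varepsilon=\omega=-1$, $\mu=(1^n)$ is the type $B$ formula of [AGR].
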